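\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}

\title[A short proof of the Savin--Yu estimate]
{A short proof of the Savin--Yu estimate for optimal transport
between convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savin and Yu proved that the potential of the optimal transport between two
bounded convex planar domains satisfies
$\|D^2\psi\|\le C_\eps\dist(\cdot,\partial\Omega)^{-\eps}$ for every $\eps>0$.
We deduce this from Brenier's theorem by an elementary argument. It uses no
regularity theory for the Monge--Amp\`ere equation, no approximation of the
domains, and no blow-up or compactness argument. The main tool is a
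monotonicity formula that involves only first derivatives of the potentials.
The proof also gives an explicit form for $C_\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega,\Omega^*\subset\R^n$ be bounded open convex sets of volume $1$.
Let $T=\nabla\psi$, with $\psi$ convex, be the optimal transport from $\Omega$
to $\Omega^*$ for uniform densities and quadratic cost. Put
\[
 d(x)=\dist(x,\partial\Omega),\qquad
 L=2\max(\diam\Omega,\diam\Omega^*)\ge2 .
\]
The letter $N$ denotes a positive constant that depends only on $n$ and may
increase from line to line. Since $L\ge2$, factors depending only on $n$ can be
absorbed into $L^N$.

We prove the main theorem of Savin and Yu \cite[Theorem 1.1]{SY} in the
following form.

\begin{theorem}\label{main}
Let $n=2$. Then $\psi$ is smooth in $\Omega$, and
\begin{equation}\label{hess}
 \|D^2\psi(x)\|\le L^{N/\eps}\,d(x)^{-\eps}
 \qquad\text{for all }x\in\Omega,\ 0<\eps\le1 .
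\end{equation}
Moreover $\|D^2\psi\|_{\mathcal L^p(\Omega)}\le L^{Np}$ for $1\le p<\infty$.
\end{theorem}

The corresponding bounds for $\eps>1$ and for $0<p<1$ follow, because $d\le L$
and $|\Omega|=1$. The main step is a two-point inequality, which holds in every
dimension.

\begin{theorem}\label{two}
For every $n$, we have $\psi\in C^1(\overline\Omega)$, and
\begin{equation}\label{twopoint}
 (x-x')\cdot(Tx-Tx')\ge L^{-N/\eps}\bigl(|x-x'|+|Tx-Tx'|\bigr)^{2+\eps}
\end{equation}
for all $x,x'\in\overline\Omega$ and $0<\eps\le1$.
\end{theorem}

In particular $T$ is injective, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{holder}
 |Tx-Tx'|^{1+\eps}\le L^{N/\eps}|x-x'| .
\end{equation}

\subsection*{Previous results and proofs}
Caffarelli proved that $\psi$ is smooth in $\Omega$ \cite{C1} and lies in
$C^{1,\alpha}(\overline\Omega)$ for some small $\alpha>0$ \cite{C2}. For smooth
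uniformly convex domains, global $C^{2,\alpha}$ regularity is due to Delano\"e
\cite{De}, Caffarelli \cite{C3} and Urbas \cite{U}. Chen, Liu and Wang
\cite{CLiuW} extended it to convex $C^{1,1}$ domains. For arbitrary convex
domains $D^2\psi$ can be unbounded (see \cite{CT}), and we know of three proofs
of global $W^{2,p}$ regularity.

\begin{itemize}
\item Savin and Yu \cite{SY} work in the plane. Starting from Caffarelli's
boundary theory \cite{C2,C3}, they prove an obliqueness theorem for rough
domains. They then control the eccentricity of sections by a case analysis of
blow-up limits and a further compactness argument.

\item Collins and Tong \cite{CT} treat all dimensions and Dini continuous
densities. For constant densities they show that
$r^{-n}|\{x:(x-x_0)\cdot(Tx-Tx_0)\le r^2\}|$ is monotone in $r$. A related
interior formula is due to Yuan \cite{Y}. The computation involves second
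derivatives of $\psi$ up to the boundary, so it is done on smooth domains, using
\cite{U}, and extended by approximation. Regularity is then deduced from the
homogeneity of blow-up limits, whose construction uses Caffarelli's boundary
theory.

\item Chen, Li and Wang \cite{CLiW} treat continuous densities. They combine a
version of the Collins--Tong formula with a blow-up analysis, a rigidity theorem
and a count of bad scales.
\end{itemize}

\subsection*{What is new}
With unspecified constants, the regularity statements of this paper are known
from \cite{SY,CT}. Our contribution is the proof. All of it is in Sections
\ref{sec:two} and \ref{sec:plane}, and it uses none of the regularity results
above, not even the interior ones. Besides Brenier's theorem, it needs only
basic convex analysis (including John's ellipsoid), the divergence, area and
coarea formulas, and Weyl's lemma and Harnack's inequality for the Laplacian.

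There are two new ingredients. Normalize the potential $u$ and its Legendre
transform $v$ so that both have minimum $0$ at the origin. At corresponding
points, $x\cdot\nabla u-2u=v-u$. So $v-u$ measures the failure of $u$ to be
homogeneous of degree two, and $u-v$ does the same for $v$.

\begin{enumerate}
\item[(a)] We add weighted volumes of the convex sets $\{u<r^2\}$ and
$\{v<r^2\}$. In the derivative of this sum, the two defects combine into a
nonnegative term. The resulting monotonicity formula \eqref{mono} contains no
second derivatives, so it applies directly to Brenier's weak solution.

\item[(b)] The same computation with the weight $|x|$ gives a differential
inequality \eqref{ode} that controls the radius of $\{u<r^2\}$. Integrating it
replaces blow-up, rigidity and iteration.
\end{enumerate}

The argument is also effective. Optimizing $\eps$ in \eqref{hess} gives
\[
 \|D^2\psi(x)\|\le\exp\Bigl(2\sqrt{N\log L\,\log(1/d(x))}\Bigr)
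 \qquad\text{when }d(x)\le L^{-N},
\]
a rate that we have not found in the literature.

The idea of using a monotone normalized volume, with convexity entering through
the sign of the boundary terms, is due to Collins and Tong. In
\cite[Section 3]{CLiW} their formula is derived by adding a divergence identity
on the source to one on the target, as we do here with different integrands.
Volumes of the sections of a homogeneous potential and of its dual also appear
in the variational problem of \cite{CFT}. Section \ref{sec:plane} uses Lewy's
classical change of variables \cite{Le}; see \cite{RS} for other recent uses of
such transformations in planar transport.

\section{Proof of Theorem \ref{two}}\label{sec:two}

We use Brenier's theorem in the following form (\cite{B}, \cite[Theorem
2.12]{V}). The potential $\psi$ is the restriction of a convex function on
$\R^n$, with Legendre transform $\varphi$, such that
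$\nabla\psi:\Omega\to\Omega^*$ and $\nabla\varphi:\Omega^*\to\Omega$ are defined
almost everywhere, preserve Lebesgue measure, and are inverse to each other
almost everywhere. These gradients are bounded, so $\psi$ and $\varphi$ are
Lipschitz on $\overline\Omega$ and $\overline{\Omega^*}$ respectively.

Let $\Omega_0\subset\Omega$ be the set of full measure on which $\psi$ is
differentiable and $\nabla\psi\in\Omega^*$. Fix $x_0\in\Omega_0$, let
$y_0=\nabla\psi(x_0)$, and set
\begin{equation}\label{normal}
 u(x)=\psi(x_0+x)-\psi(x_0)-y_0\cdot x,\qquad
 v(y)=\varphi(y_0+y)-\varphi(y_0)-x_0\cdot y .
\end{equation}
We keep the names $\Omega,\Omega^*$ for the translated domains, which both
contain $0$. The functions $u$ and $v$ are Legendre transforms of each other and
vanish at $0$. Hence
\begin{equation}\label{young}
 u\ge0,\qquad v\ge0,\qquad
 u(x)+v(y)=x\cdot y\quad\text{if }y=\nabla u(x)\text{ or }x=\nabla v(y).
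\end{equation}
In particular $u\le L^2/4$ on $\Omega$ and $v\le L^2/4$ on $\Omega^*$. This
setting is symmetric in $(u,\Omega)$ and $(v,\Omega^*)$. A star marks an object
defined with $(v,\Omega^*)$ in place of $(u,\Omega)$.

\subsection*{Step 1. The monotonicity formula}
For $r>0$ write
\[
 a=\frac{u(x)}{r^2},\qquad b=\frac{v(\nabla u(x))}{r^2}.
\]
By \eqref{young}, $x\cdot\nabla a=a+b$ almost everywhere in $\Omega$. For
$k=0,1$ define
\[
 I_k(r)=r^{-n-k}\int_\Omega|x|^k(1-a)_+^2\,dx,\qquad
 \beta_k(r)=r^{-n-k}\int_{\partial\Omega}|x|^k(1-a)_+^2\;x\cdot\nu\,
 d\mathcal H^{n-1},
\]
where $t_+=\max(t,0)$ and $\nu$ is the outer unit normal. The function $I_k$ is
positive and $C^1$. Also $\beta_k\ge0$, because $\Omega$ is convex and contains
$0$.

Differentiation under the integral sign gives
\[
 -rI_k'=(n+k)I_k-4r^{-n-k}\int_\Omega|x|^k\,a\,(1-a)_+\,dx .
\]
The divergence theorem for the Lipschitz vector field $|x|^k(1-a)_+^2\,x$ gives
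\[
 (n+k)I_k=\beta_k+2r^{-n-k}\int_\Omega|x|^k(a+b)(1-a)_+\,dx .
\]
Therefore
\begin{equation}\label{identity}
 -rI_k'=\beta_k+2r^{-n-k}\int_\Omega|x|^k(b-a)(1-a)_+\,dx .
\end{equation}
Now write \eqref{identity} for $(v,\Omega^*)$ with $k=0$, and make the
measure-preserving substitution $y=\nabla u(x)$. The result is
\[
 -r(I_0^*)'=\beta_0^*+2r^{-n}\int_\Omega(a-b)(1-b)_+\,dx .
\]
So the sum $E=I_0+I_0^*$ satisfies
\begin{equation}\label{mono}
 -rE'=\beta_0+\beta_0^*+2r^{-n}\int_\Omega Q\,dx,
 \qquad Q=(b-a)\bigl[(1-a)_+-(1-b)_+\bigr].
\end{equation}
Since $t\mapsto(1-t)_+$ is nonincreasing, $Q\ge0$. Thus $E$ is nonincreasing.

\subsection*{Step 2. Two bounds from convexity}
Let $S=\{x\in\Omega:u(x)<r^2\}$, an open convex set containing $0$, and let
$R=R(r)=\sup_{S}|x|$. We claim that there is $A=A(n)\ge1$ such that
\begin{equation}\label{convex}
 E\le A\qquad\text{and}\qquad \frac Rr\le A\,\frac{I_1}{E}
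 \qquad\text{for all }r>0 .
\end{equation}
The first bound follows from (i) and (ii) below, and the second from (i) and
(iii).

\smallskip
(i) $E\le(1+2^n)r^{-n}|S|$.
For almost every $y\in\frac12S^*$, the point $x=\nabla v(y)$ satisfies
\[
 u(x)\le y\cdot\nabla v(y)\le v(2y)-v(y)<r^2 ,
\]
so it lies in $S$. As $\nabla v$ preserves measure, $|S^*|\le2^n|S|$. Finally,
$E\le r^{-n}(|S|+|S^*|)$.

\smallskip
(ii) $|S|\le(2n)^n|B_1|\,r^n$.
By John's lemma there are a point $c$ and an open ellipsoid $P$ centred at $0$
with $c+2P\subset S\subset c+2nP$. For almost every $x\in c+P$ and all
$\xi\in P$,
\[
 \xi\cdot\nabla u(x)\le u(x+\xi)-u(x)<r^2 .
\]
So $\nabla u$ maps almost all of $c+P$ into $r^2P^\circ$, where $P^\circ$ is the
polar ellipsoid. Hence $|P|\le r^{2n}|P^\circ|=r^{2n}|B_1|^2/|P|$, that is,
$|P|\le|B_1|\,r^n$.

\smallskip
(iii) $I_1\ge4^{-n-3}r^{-n-1}R\,|S|$.
Choose $q\in\overline S$ with $|q|=R$. The set
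$\frac12q+\frac14S\subset\Omega$ has volume $4^{-n}|S|$. On this set
$|x|\ge R/4$, and $a\le\frac34$ because $u$ is convex and $u(0)=0$.

\subsection*{Step 3. The differential inequality}
For $0<\delta\le1$ we have the pointwise bound
\begin{equation}\label{point}
 (b-a)_+(1-a)_+\le\delta\,(1-a)_+^2+Q/\delta .
\end{equation}
Indeed, this is clear unless $a<1$ and $b-a>\delta(1-a)$. In that case
\[
 Q=(b-a)\min(b-a,\,1-a)\ge\delta\,(b-a)(1-a).
\]

Take $k=1$ in \eqref{identity}. Both integrands on the right vanish outside
$\overline S$, and $|x|\le R$ on $\overline S$. Using \eqref{point} and then
\eqref{mono}, we get
\[
 -rI_1'\le\frac Rr\Bigl(\beta_0+2\delta I_0
   +\frac2\delta\,r^{-n}\int_\Omega Q\,dx\Bigr)
 \le\frac Rr\Bigl(2\delta E-\frac1\delta\,rE'\Bigr).
\]
The last bracket is positive, so the second bound in \eqref{convex} yields
\begin{equation}\label{ode}
 -(\log I_1)'\le\frac{2A\delta}{r}-\frac A\delta\,(\log E)' .
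\end{equation}

\subsection*{Step 4. Integration}
At $r=L$ we have $a,b\le\frac14$ and $|x|\le L$ throughout $\Omega$. Hence
\[
 E(L)\ge L^{-n},\qquad I_1(L)\le E(L)\le E(r)\quad\text{for }0<r\le L .
\]
Integrating \eqref{ode} from $r$ to $L$ and using \eqref{convex}, we obtain
\[
 \frac{R(r)}r\le A\,\frac{I_1(r)}{I_1(L)}
 \le A\Bigl(\frac Lr\Bigr)^{2A\delta}\Bigl(\frac{E(r)}{E(L)}\Bigr)^{A/\delta}
 \le A\Bigl(\frac Lr\Bigr)^{2A\delta}(AL^n)^{A/\delta}.
\]
Choose $\delta$ so that $2A\delta=\eps/(2+\eps)$. Then $\delta\le1$ and
$1/\delta\le6A/\eps$, and the last bound gives
\[
 R(r)^{2+\eps}\le L^{N/\eps}\,r^2\qquad\text{for }0<r\le L .
\]
If $x\in\Omega$, then $|x|\le R(r)$ whenever $\sqrt{u(x)}<r\le L$. Letting
$r\downarrow\sqrt{u(x)}$, and arguing in the same way for $v$, we find
\[
 u(x)\ge L^{-N/\eps}|x|^{2+\eps}\ \text{ in }\Omega,\qquad
 v(y)\ge L^{-N/\eps}|y|^{2+\eps}\ \text{ in }\Omega^* .
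\]
Add these at $y=\nabla u(x)$ and use \eqref{young}. Since
$(|x|+|y|)^{2+\eps}\le4(|x|^{2+\eps}+|y|^{2+\eps})$, this proves
\eqref{twopoint}, in the original coordinates, for every pair of points of
$\Omega_0$.

So \eqref{holder} holds on the dense set $\Omega_0$, and $T$ extends
continuously to $\overline\Omega$. The Lipschitz function $\psi$ has this
continuous map as its gradient almost everywhere, so
$\psi\in C^1(\overline\Omega)$. By continuity, \eqref{twopoint} holds on
$\overline\Omega$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:plane}

Let $M=L^{N/\eps}$, with $N$ as in Theorem \ref{two}. Fix any $x_0\in\Omega$ and
let $d=d(x_0)$. Define $u$ by \eqref{normal}, translate the domains as before,
and write $T=\nabla u$. Thus $B_d\subset\Omega$, $u\ge0$ and $T(0)=0$. The map
$T$ is continuous, injective and measure preserving, so $|T(F)|=|F|$ for every
compact $F\subset\Omega$.

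\subsection*{Step 1. The variable $z=x+Tx$}
Let
\[
 w(z)=\max_{x\in\overline\Omega}\Bigl(x\cdot z-u(x)-\tfrac12|x|^2\Bigr).
\]
This is the Legendre transform of a $1$-strongly convex function. Hence $w$ is
convex and $C^1$, the unique maximizer is $X(z)=\nabla w(z)$, and $X$ is
$1$-Lipschitz \cite{M}. In particular $0\le D^2w\le\Id$ almost everywhere.

Since $X(0)=0$, for $z\in B_d$ the maximizer lies in $B_d\subset\Omega$. It is
therefore a critical point, which means that
\[
 Y(z):=z-X(z)=T(X(z))\qquad\text{for }z\in B_d .
\]
The relation $z=X+T(X)$ shows that $X$ is injective on $B_d$, and then so is
$Y=T\circ X$. Both maps are Lipschitz. By the area formula, for every compact
$F\subset B_d$,
\[
 \int_F\det D^2w=|X(F)|=|Y(F)|=\int_F\det(\Id-D^2w).
\]
For $2\times2$ matrices, $\det(\Id-H)=1-\tr H+\det H$. So $\Delta w=1$ almost
everywhere in $B_d$. This also holds in the sense of distributions, because
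$\nabla w$ is Lipschitz. By Weyl's lemma, $w$ is smooth in $B_d$.

\subsection*{Step 2. Harnack's inequality}
Let $e$ be a unit vector and $s=d/2$. The function $w_{ee}$ is nonnegative and
harmonic in $B_d$, so $w_{ee}\le3w_{ee}(0)$ in $B_s$. Evaluate $X$ and $Y$ at
$z=se$, and apply \eqref{twopoint} to the points $X$ and $0$. Since $X+Y=z$,
\[
 \frac{s^{2+\eps}}{M}\le\frac{(|X|+|Y|)^{2+\eps}}M\le X\cdot Y\le X\cdot z
 =s\int_0^sw_{ee}(te)\,dt\le3s^2\,w_{ee}(0).
\]
Thus $D^2w(0)\ge\frac{s^\eps}{3M}\Id$. By the inverse function theorem, $X$ has
a smooth inverse near $0$, and this inverse is $x\mapsto x+\nabla u(x)$. So
$\psi$ is smooth near $x_0$, and
\[
 0\le D^2\psi(x_0)=\bigl(D^2w(0)\bigr)^{-1}-\Id\le6M\,d^{-\eps}\,\Id .
\]
This proves \eqref{hess}.

\subsection*{Step 3. The integral bound}
For $0<t<\max_\Omega d(\cdot)$, the level set $\{d(\cdot)=t\}$ bounds a convex
subset of a ball of radius $L$, so its $\mathcal H^{n-1}$ measure is at most
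$L^N$. The coarea formula gives $\int_\Omega d(x)^{-1/2}\,dx\le L^N$. Taking
$\eps=1/(2p)$ in \eqref{hess}, we get
$\|D^2\psi\|_{\mathcal L^p(\Omega)}\le L^{Np}$. \qed

\section{Higher dimensions}

This section is not needed for Theorem \ref{main}. It shows that the same
bounds hold for every $n$, if harmonic functions are replaced by two classical
interior results.

\begin{itemize}
\item (Caffarelli \cite{C1}.) The potential $\psi$ is smooth in $\Omega$, and
$\det D^2\psi=1$.
\item (Pogorelov; see \cite[Chapter 4]{G}.) Let $f$ be smooth and convex near
the closure of a bounded convex domain $S$, with $\det D^2f=1$ in $S$ and $f=0$
on $\partial S$. Then $|f|\,\|D^2f\|\le C(n)\sup_S|\nabla f|^2$ in $S$. This is
the usual bound for $|f|f_{ee}\exp(f_e^2/2)$, applied to the rescaling
$\lambda^{-2}f(\lambda x)$ with $\lambda=\sup_S|\nabla f|$.
\end{itemize}

Take $M$, $u$ and $d$ as at the start of Section \ref{sec:plane}. By convexity
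and \eqref{twopoint},
\[
 u(x)\ge\tfrac x2\cdot\nabla u(\tfrac x2)\ge M^{-1}|x/2|^{2+\eps}.
\]
Let $s=d/4$ and $h=s^{2+\eps}/M$. Then $S=\{x\in\Omega:u<h\}$ lies in
$B_{2s}\Subset\Omega$, and \eqref{holder} gives
$|\nabla u|\le(2Ms)^{1/(1+\eps)}$ on $S$. Pogorelov's estimate for $f=u-h$ yields
\[
 \|D^2u(0)\|\le4C(n)M^3s^{\frac2{1+\eps}-2-\eps}
 =4C(n)M^3s^{\frac{2\eps^2}{1+\eps}}s^{-3\eps}
 \le L^{N/\eps}d^{-3\eps},
\]
where we used $s\le L$. Replacing $\eps$ by $\eps/3$ gives \eqref{hess} in
dimension $n$. The integral bound follows as in Step 3 of Section
\ref{sec:plane}.

\end{document}
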